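\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mydef}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand\bb[1]{\mathbf{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\St{\mathbb{S}}
\newcommand\dv{\nabla\cdot}

\begin{document}

\title{Global weak solutions for a compressible viscous fluid interacting with a nonlinear thermoelastic plate for $\gamma\geq 3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a three-dimensional compressible viscous fluid in a cavity whose lid is a nonlinear thermoelastic plate. Weak solutions were known to exist for adiabatic constants $\gamma>12/7$, until the plate touches the bottom. We construct them for every $\gamma\geq3/2$ and for all times, with contact allowed. For $5/4<\gamma<3/2$ we obtain the same result up to one possible additional term in the plate equation, the divergence of a measure dominated by the energy defect. The proof combines a local pressure estimate based on the Monge--Amp\`ere equation, a splitting of the test functions and, for $\gamma=3/2$, a concentration-cancellation argument on the plate.
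\end{abstract}

{\footnotesize\noindent\textbf{Keywords and phrases:} fluid-structure interaction, compressible viscous fluid, thermoelastic plate, critical adiabatic constant, contact

\noindent\textbf{AMS Mathematical Subject classification (2020):} 35Q30, 35D30, 74F05, 74F10, 76N10}

\section{Introduction}
The theory of weak solutions for compressible viscous fluids in a fixed three-dimensional domain is due to Lions \cite{Lions} for $\gamma\geq 9/5$, and to Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} for $\gamma>3/2$. When a part of the boundary is an elastic structure without viscoelastic damping, the known range is smaller. Breit and Schwarzacher \cite{BS} treated a linear Koiter shell, and Trifunovi\'c and Wang \cite{TW} a nonlinear thermoelastic plate. Both results require $\gamma>12/7$, and both stop at the first contact. Lowering $12/7$ to $3/2$ is posed as a problem in \cite{TW}.

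Solutions which continue past contact were obtained by Casanova, Grandmont and Hillairet \cite{CGH} for an incompressible fluid and a beam. Kampschulte, Muha and Trifunovi\'c \cite{KMT} treated a compressible fluid and a viscoelastic body, with a pressure defect measure. For a compressible fluid and a linear periodic plate, Trifunovi\'c \cite{T} constructed global solutions when $\gamma>3$.

For the fluid alone, the threshold $3/2$ has been passed very recently. Starting from Serre's compensated integrability \cite{Serre}, Hong, Peng and Zhu \cite{HPZ} reached $\gamma>4/3$ on the torus, and they state an extension to smooth bounded domains. Liu and Zhang \cite{LZ} reached $\gamma>9/8$ on $\R^3$. Neither paper treats a moving boundary. In our problem this boundary is only the graph of an $H^2$ function, and energy concentrating on it could exert a force on the plate.

In this paper we prove that the problem of \cite{TW} has a global weak solution for every $\gamma\geq 3/2$. There are three steps. First, we prove an interior estimate which gains almost $1/4$ in the integrability of the density, for any $\gamma>1$. Second, we show that the pressure near the plate, which is the source of the number $12/7$, need not be estimated in order to pass to the limit. The only term that can survive is a convective one, and it vanishes for $\gamma>3/2$. Third, for $\gamma=3/2$ we show that this term cancels, although we do not exclude concentration of the energy.

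Section 2 contains the model and the results, and section 3 the approximate problems. The three steps are carried out in sections 4, 5 and 6. The test function used in section 4 is constructed in the appendix.

\section{Preliminaries and the main result}
\subsection{The model description}
Let $\Gamma\subset\R^2$ be a bounded Lipschitz domain and write $x=(X,z)\in\R^2\times\R$. The plate has displacement $w\geq-1$, extended by zero outside $\Gamma$, and temperature $\theta$. The fluid occupies
\[
\Omega^w(t)=\{X\in\Gamma,\ -1<z<w(t,X)\},\qquad Q^w=\{(t,x):t>0,\ x\in\Omega^w(t)\}.
\]
Let $\St=\mu\nabla\bb u+(\mu+\lambda)(\dv\bb u)I$, with $\mu>0$ and $\lambda+\frac23\mu>0$. The equations are
\begin{equation}\label{system}
\begin{aligned}
\partial_t\rho+\dv(\rho\bb u)=0,\qquad \partial_t(\rho\bb u)+\dv(\rho\bb u\otimes\bb u)+\nabla\rho^\gamma&=\dv\St&&\text{in }Q^w,\\
\partial_t^2w+\Delta^2w+\Delta\theta+\mathcal F(w)=\big[(\rho^\gamma I-\St)_{|z=w}(-\nabla w,1)\big]&\cdot\bb e_3&&\text{on }\Gamma,\\
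\partial_t\theta-\Delta\theta-\Delta\partial_tw=0,\qquad \bb u_{|z=w}&=\partial_tw\,\bb e_3&&\text{on }\Gamma.
\end{aligned}
\end{equation}
We impose $w=\partial_\nu w=\theta=0$ on $\partial\Gamma$, and $\bb u=0$ on the bottom and on the side wall. The assumptions on $\mathcal F$ are those of \cite{TW}, which cover the Kirchhoff, von K\'arm\'an and Berger plates:
\begin{enumerate}
\item[(A1)] For some $\epsilon>0$, $\mathcal F:H_0^{2-\epsilon}(\Gamma)\to H^{-2}(\Gamma)$ is Lipschitz on bounded sets.
\item[(A2)] $\mathcal F=\Pi'$, where $\Pi$ is Fr\'echet differentiable on $H_0^2(\Gamma)$ and bounded on bounded sets, and $\kappa\|\Delta w\|_{L^2}^2+\Pi(w)+C^*\geq0$ for some $\kappa\in(0,1/2)$ and $C^*\geq 0$.
\end{enumerate}
The initial values of $(w,\partial_tw,\theta,\rho,\rho\bb u)$ satisfy
\begin{equation}\label{data}
-1\leq w_0\in H_0^2(\Gamma),\quad v_0,\theta_0\in L^2(\Gamma),\quad 0\leq\rho_0\in L^\gamma(\Omega^{w_0}),\quad \frac{|\bb m_0|^2}{\rho_0}\in L^1(\Omega^{w_0}),
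\end{equation}
with $\bb m_0=0$ where $\rho_0=0$. Densities and momenta are always extended by zero to $\R^3$.

\subsection{Formulation of the weak solution and the main result}
The energy and the dissipation are
\begin{align*}
E(t)&=\int_{\Omega^w(t)}\Big(\frac12\rho|\bb u|^2+\frac{\rho^\gamma}{\gamma-1}\Big)+\frac12\int_\Gamma\big(|\partial_tw|^2+|\Delta w|^2+\theta^2\big)+\Pi(w),\\
\mathcal D(t)&=\int_0^t\int_{\Omega^w}\St:\nabla\bb u+\int_0^t\int_\Gamma|\nabla\theta|^2,
\end{align*}
and $E_0$ is the energy of the data. We call a pair $(\bb q,\psi)$ \emph{admissible} if
\begin{itemize}
\item $\psi\in C_c^\infty([0,\infty)\times\Gamma)$ and $\bb q:[0,\infty)\times\R^3\to\R^3$ is Lipschitz;
\item $\bb q$ vanishes for $z\leq-1$, and for $(t,X)$ outside a compact subset of $[0,\infty)\times\Gamma$;
\item $\bb q(t,X,w(t,X))=\psi(t,X)\bb e_3$.
\end{itemize}
For such a pair, put
\begin{align*}
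\mathcal M(\bb q,\psi)={}&\int_{Q^w}\Big[\rho\bb u\cdot\partial_t\bb q+(\rho\bb u\otimes\bb u+\rho^\gamma I-\St):\nabla\bb q\Big]+\int_{\Omega^{w_0}}\bb m_0\cdot\bb q(0)\\
&+\int_0^\infty\!\!\int_\Gamma\Big[\partial_tw\,\partial_t\psi-\Delta w\Delta\psi-\mathcal F(w)\psi+\nabla\theta\cdot\nabla\psi\Big]+\int_\Gamma v_0\psi(0).
\end{align*}

\begin{mydef}\label{def}
We say that $(\rho,\bb u,w,\theta)$ is a global weak solution of \eqref{system} if:
\begin{enumerate}
\item $-1\leq w\in L^\infty(0,\infty;H_0^2)$, $\partial_tw\in L^\infty(0,\infty;L^2)$, $w(0)=w_0$, $\theta\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;H_0^1)$, $0\leq\rho\in C_w([0,\infty);L^\gamma)$ and $\rho|\bb u|^2\in L^\infty(0,\infty;L^1)$.
\item The extension of $\bb u$ by zero to $\{z<w\}$ satisfies $\bb u,\nabla\bb u\in L^2(\{z<w\})$, and $\bb u_{|z=w}=\partial_tw\,\bb e_3$.
\item For all $\widetilde\psi\in C_c^\infty([0,\infty)\times\Gamma)$,
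\[
\int_0^\infty\!\!\int_\Gamma\big[(\theta-\Delta w)\partial_t\widetilde\psi-\nabla\theta\cdot\nabla\widetilde\psi\big]=-\int_\Gamma(\theta_0-\Delta w_0)\widetilde\psi(0).
\]
\item For all $\varphi\in C_c^\infty([0,\infty)\times\R^3)$,
\[
\int_{Q^w}\big[b(\rho)(\partial_t\varphi+\bb u\cdot\nabla\varphi)+(b(\rho)-\rho b'(\rho))(\dv\bb u)\varphi\big]=-\int b(\rho_0)\varphi(0).
\]
Here $b(\rho)=\rho$, or $b\in C^1$ with $b(0)=0$ and $b'=0$ for large arguments.
\item $\mathcal M(\bb q,\psi)=0$ for all admissible pairs.
\end{enumerate}
\end{mydef}

\begin{thm}[\textbf{Main result}]\label{main}
Let $\gamma\geq3/2$, and assume (A1), (A2) and \eqref{data}. Then there is a global weak solution, and it satisfies $E(t)+\mathcal D(t)\leq E_0$ for a.e. $t>0$.
\end{thm}

\begin{thm}\label{second}
Let $\gamma>5/4$, and assume (A1), (A2) and \eqref{data}. Then there are $(\rho,\bb u,w,\theta)$ satisfying items 1--4 of Definition \ref{def}, and a weakly$^*$ measurable family of $\R^2$-valued measures $\bb G_t$ on $\Gamma$, such that
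\begin{equation}\label{withG}
\mathcal M(\bb q,\psi)+\int_0^\infty\!\!\int_\Gamma\nabla\psi\cdot d\bb G_t\,dt=0
\end{equation}
for all admissible pairs, and
\begin{equation}\label{energyG}
E(t)+|\bb G_t|(\Gamma)+\mathcal D(t)\leq E_0\quad\text{for a.e. }t>0.
\end{equation}
\end{thm}

\begin{rem}
(1) If $w_0>-1$, then up to the first contact Definition \ref{def} contains the weak formulation of \cite{TW}. Since vacuum is allowed, the $L^\infty_tL^2_x$ bound is placed on $\sqrt\rho\,\bb u$.

(2) As in \cite{CGH,T}, admissibility forces $\psi=0$ on the contact set. The test functions need not vanish near this set, and no pressure defect appears. The solutions of \cite{T} satisfy an additional contact inequality, which we do not claim.

(3) In Theorem \ref{second}, the fluid equations hold in $Q^w$ with no defect. The same proof, applied to the approximations of \cite{FNP}, gives weak solutions in a rigid smooth bounded container for $\gamma>5/4$.
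\end{rem}

Throughout, $H\in C^\infty(\R;[0,1])$ is fixed, with $H=0$ on $(-\infty,\frac12]$ and $H=1$ on $[1,\infty)$.

\section{Approximate problems}
\subsection{Artificial pressure and a barrier}
We start from the existence theory for large exponents.

\begin{thm}[\cite{TW}]\label{known}
Let $\gamma>1$, $a>\max\{9,\gamma\}$ and $\delta>0$. Replace the pressure by $\rho^\gamma+\delta\rho^a$, and add $\frac{\delta}{a-1}\int\rho^a$ to the energy. Assume (A1), (A2), \eqref{data}, $\rho_0\in L^a$ and $w_0>-1$. Then there are $T^*\in(0,\infty]$ and a solution on $[0,T^*)$ with $w>-1$. It satisfies items 1--4 of Definition \ref{def}, item 5 for smooth pairs vanishing near the bottom, and $E(t)+\mathcal D(t)\leq E_0$. If $T^*<\infty$, then $\inf_{t<T^*}\min_X(1+w)=0$.
\end{thm}

\begin{rem}
The main theorem of \cite{TW} is printed for a single power, and with a constant on the right of the energy inequality. The form above is what its proof gives. The pressure $\rho^\gamma+\delta\rho^a$ is the one used in \cite[Sections 3--5]{TW}, where all the integrability comes from $a$. In \cite[Section 6]{TW} one then removes the regularizations of the domain and of the plate while keeping this pressure fixed, so that $a>12/7$ plays the role of the adiabatic constant. The energy inequality, with $\Pi$ retained, is the limit of the sum of the energy balances of the two sub-problems in \cite[Section 3.2]{TW}.
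\end{rem}

From now on, $\gamma>5/4$. Choose $w_{0,n}\in C_c^\infty(\Gamma)$ with $w_{0,n}>-1$ and $w_{0,n}\to w_0$ in $H_0^2$. Put
\[
\rho_{0,n}=\min\{\rho_0,n\}1_{\Omega^{w_{0,n}}},\qquad \bb m_{0,n}=\sqrt{\rho_{0,n}/\rho_0}\;\bb m_0,\qquad \delta_n=n^{-a-1}.
\]
Choose $h_n\to0$ with $0<3h_n\leq\min(1+w_{0,n})$. Let $B_n\geq 0$ be smooth, with $B_n=h_n^{-5}$ on $(-\infty,2h_n]$ and $B_n=0$ on $[3h_n,\infty)$. The force $\mathcal F(w)+B_n'(1+w)$ has the potential $\Pi(w)+\int_\Gamma B_n(1+w)$, and it satisfies (A1) and (A2) with the same $\kappa$ and $C^*$. Let $(\rho_n,\bb u_n,w_n,\theta_n)$ be the corresponding solution from Theorem \ref{known}, and write
\[
\bb m_n=\rho_n\bb u_n,\qquad p_n=\rho_n^\gamma+\delta_n\rho_n^a,\qquad e_n=\rho_n|\bb u_n|^2+p_n .
\]
The initial energies converge to $E_0$. Hence, uniformly in $n$ and $t$,
\begin{equation}\label{bounds}
\int e_n+\|w_n\|_{H^2}^2+\|\partial_tw_n\|_{L^2}^2+\|\theta_n\|_{L^2}^2+\int_\Gamma B_n(1+w_n)+\int_0^t\big(\|\nabla\bb u_n\|_{L^2}^2+\|\nabla\theta_n\|_{L^2}^2\big)\leq C.
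\end{equation}
In particular, $w_n(t)$ is bounded in $C^{0,1/2}$. If $1+w_n\leq h_n$ at some point, then $1+w_n\leq2h_n$ on a disc of radius $ch_n^2$, and so $\int B_n(1+w_n)\geq c/h_n$. For large $n$ this contradicts \eqref{bounds}. Thus the approximate solutions are global.

\subsection{First convergences}
We pass to subsequences without comment, and all convergences are on bounded time intervals. By \eqref{bounds}, $w_n\to w$ in $C_tH^s$ for $s<2$, and hence uniformly. Thus $w\geq-1$, and every compact subset of $Q^w$ lies in $Q^{w_n}$ for large $n$. By (A1), $\mathcal F(w_n)\to\mathcal F(w)$ in $C_tH^{-2}$ and
\[
\Pi(w_n(t))-\Pi(w(t))=\int_0^1\langle\mathcal F(w+\tau(w_n-w)),w_n-w\rangle\,d\tau\to0 .
\]
The heat equation is linear and passes to the weak limit.

Extend $\bb u_n$ by zero to $\{z<w_n\}$, and by $\bb u_n(t,X,2w_n-z)$ to $\{z>w_n\}$. Since $\nabla w_n(t)$ is bounded in every $L^r$ with $r<\infty$, we have
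\begin{equation}\label{ext}
\|\bb u_n\|_{W^{1,r}(\R^3)}+\|\partial_tw_n\|_{L^{2r}(\Gamma)}\leq C_r\|\nabla\bb u_n\|_{L^2(\Omega^{w_n})},\qquad 1\leq r<2 .
\end{equation}
The second bound is the trace theorem applied to $\bb u_n(t,X,w_n+z)$. Let $\bb u$ be the weak limit of $\bb u_n$. Then $1_{Q^{w_n}}\nabla\bb u_n\rightharpoonup1_{Q^w}\nabla\bb u$ in $L^2$. The identity $\partial_tw_n\bb e_3=\int_{-1}^{w_n}\partial_z\bb u_n\,dz$ passes to the limit, which gives item 2 of Definition \ref{def}.

The continuity equation gives $\rho_n\to\rho$ in $C_wL^\gamma(\R^3)$. Since $\gamma>6/5$, the convergence is strong in $C_t(W^{1,r})^*$ for $r$ close to $2$. Therefore $\bb m_n\rightharpoonup\bb m:=\rho\bb u$ weakly$^*$ in $L^\infty L^{2\gamma/(\gamma+1)}$, and $(\rho,\bb u)$ solves the continuity equation.

\section{The interior estimate of the pressure}
In this section and in the appendix, $D$ is the space-time gradient and $B_r$ is a ball in $\R^4$. The symbols $\nabla$ and $\Delta$ act only on $x$. The Hessian of a convex function at a point is understood in the sense of Alexandrov. The following lemma is proved in the appendix.

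\begin{lem}\label{convex}
There is an absolute constant $C$ with the following property. Let $0\leq f\in C_c(\R^4)$ and $\varepsilon:=\|f\|_{L^1}^{1/4}<1/C$. Then there is a convex $\Theta:\R^4\to\R$ with $|D\Theta|\leq C\varepsilon$ and $0\leq\nabla^2\Theta\leq I$, such that at a.e. point of $B_1$
\[
\Delta\Theta\geq 1/2\qquad\text{or}\qquad\det D^2\Theta\geq f/8 .
\]
\end{lem}

Testing with the gradient of a convex function is Serre's idea \cite{Serre}. Capping the Hessian in order to control the viscous stress, with an alternative like the one above, is due to Hong, Peng and Zhu \cite{HPZ}. They use barycentric transport on the torus and obtain the decay $M^{-1/6}$ in \eqref{tail}. Our construction is local in space-time, so it can be combined with a covering argument.

\begin{lem}\label{pressure}
For every compact $K\subset Q^w$, all large $n$ and all $M\geq1$,
\begin{equation}\label{tail}
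\int_{K\cap\{\rho_n>M\}}p_n\leq C(K)M^{-1/4}.
\end{equation}
\end{lem}
\begin{proof}
We omit $n$, and we may assume that $M$ is large. The fluid equations say that the rows of $\mathbb A-\mathrm{diag}(0,\St)$ are divergence-free in space-time, where
\[
\mathbb A=\rho\,(1,\bb u)\otimes(1,\bb u)+p\,\mathrm{diag}(0,I)\geq0,\qquad\det\mathbb A=\rho p^3 .
\]
The function $F=\mathrm{tr}\,\mathbb A+|\St|^2$ is bounded in $L^1$ on a fixed neighbourhood of $K$. Put $\Lambda=M^{1/4}$. Fix a small $r_0=r_0(K)$. For large $M$, the mean of $F$ is below $\Lambda$ on all balls centred in $K$ with radius in $[r_0,10r_0]$. At a.e. point of $K\cap\{\rho>M\}$, the mean exceeds $\Lambda$ on small balls. So there is a largest $r<r_0$ for which the mean equals $\Lambda$, and the mean on the ball of radius $10r$ is at most $\Lambda$. By Vitali's lemma we select disjoint balls $B^j$ of this kind such that the balls $5B^j$ cover almost all of $K\cap\{\rho>M\}$. Then
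\begin{equation}\label{vitali}
\sum\nolimits_j|B^j|\leq C/\Lambda .
\end{equation}

Rescale the independent variables so that $5B^j$ becomes $B_1$. The divergence constraint is preserved, and $\int_{B_2}F\leq C\Lambda$. Take $f$ and $\Theta$ as in Lemma \ref{convex}, a mollification $\widetilde\Theta$ of $\Theta$, and $0\le\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. We have
\[
\int\chi|\nabla^2\widetilde\Theta|^2\leq\int\chi\Delta\widetilde\Theta=-\int\nabla\chi\cdot\nabla\widetilde\Theta\leq C\varepsilon .
\]
Testing with $\chi D\widetilde\Theta$ therefore gives $\int\chi\,\mathbb A:D^2\widetilde\Theta\leq C(\Lambda\varepsilon+\sqrt{\Lambda\varepsilon})$. The integrand is non-negative, so we may remove the mollification by Fatou's lemma. Moreover,
\[
\mathbb A:D^2\Theta\geq p\,\Delta\Theta,\qquad \mathbb A:D^2\Theta\geq4(\det\mathbb A\,\det D^2\Theta)^{1/4}.
\]
Hence
\[
\int_{B_1}\min\{p,(\rho p^3f)^{1/4}\}\leq C(\Lambda\varepsilon+\sqrt{\Lambda\varepsilon}),\qquad\varepsilon=\|f\|_{L^1}^{1/4}.
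\]
By approximation, this holds for all $f\geq0$ which are small in $L^1$.

Let $Z=\int_{B_1\cap\{\rho>M\}}p$, and choose $f=(p/\rho)1_{B_1\cap\{\rho>M\}}$. Then $\|f\|_{L^1}\leq Z/M\leq CM^{-3/4}$ is small, and $\Lambda\varepsilon\leq Z^{1/4}$. We obtain $Z\leq C(Z^{1/4}+Z^{1/8})$, so $Z\leq C$. Scaling back, $\int_{5B^j\cap\{\rho>M\}}p\leq C|B^j|$, and \eqref{vitali} finishes the proof.
\end{proof}

\begin{cor}\label{cor}
There are $s>1$ and $r_1>6/5$ such that, on every cylinder $\mathcal I\times B\Subset Q^w$, the sequence $e_n$ is bounded in $L^s$, $\bb m_n$ is bounded in $L^2L^{r_1}$, and $\delta_n\rho_n^a\to0$ in $L^1$.
\end{cor}
\begin{proof}
By \eqref{tail}, $\rho_n$ is bounded in $L^q(\mathcal I\times B)$ for $q<\gamma+1/4$. Since $\gamma>5/4$, we can take $q>3/2$. With $r_1=2q/(q+1)$ we have $\|\bb m_n\|_{L^{r_1}}\leq C\|\rho_n\|_{L^q}^{1/2}$ for a.e. $t$. Since $\bb u_n$ is bounded in $L^2L^6(B)$, the product $|\bb m_n||\bb u_n|$ is bounded in $L^1L^r$ for some $r>1$. It is also bounded in $L^\infty L^1$, and hence in some $L^s$ with $s>1$. The claims on the pressure follow from \eqref{tail}, since $p_n\leq 2M^a$ and $\delta_n\rho_n^a\leq\delta_nM^a$ on $\{\rho_n\leq M\}$.
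\end{proof}

\section{The vanishing artificial pressure limit}
\subsection{The convective term and the effective viscous flux}
We work on a cylinder $\mathcal I\times B\Subset Q^w$ and use the following fact.
\begin{enumerate}
\item[($*$)] Suppose that a sequence is bounded in $L^\infty L^r\cap L^2L^{r_2}$, with $r>1$ and $r_2>6/5$, and converges weakly in $L^r(B)$ for each $t$. Then it converges strongly in $L^2H^{-1}(B)$.
\end{enumerate}
Indeed, it converges in $L^2H^{-2}$ by dominated convergence, and $L^{r_2}(B)$ is compactly embedded in $H^{-1}(B)$.

The momentum equation gives $\bb m_n\to\bb m$ in $C_wL^{2\gamma/(\gamma+1)}(B)$. By ($*$), $\bb m_n\to\bb m$ in $L^2H^{-1}(B)$, and therefore
\begin{equation}\label{conv}
\rho_n\bb u_n\otimes\bb u_n\rightharpoonup\rho\bb u\otimes\bb u,\qquad p_n\rightharpoonup\overline p\qquad\text{in }L^s_{loc}(Q^w).
\end{equation}
Here and below, a bar denotes a weak limit. Thus the momentum equation holds in $Q^w$ with the pressure $\overline p=\overline{\rho^\gamma}$.

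Let $T_k(\rho)=kT(\rho/k)$, where $T$ is smooth and concave, $T(\rho)=\rho$ for $\rho\leq1$ and $T(\rho)=2$ for $\rho\geq3$. The rest of this subsection and the next one follow \cite[Section 4]{FNP}. We include the argument in order to show that Corollary \ref{cor} is all that it needs.

\begin{lem}\label{flux}
Almost everywhere in $Q^w$,
\[
\overline{\rho^\gamma T_k(\rho)}-\overline p\;\overline{T_k(\rho)}=(2\mu+\lambda)\big(\overline{T_k(\rho)\dv\bb u}-\overline{T_k(\rho)}\,\dv\bb u\big).
\]
\end{lem}
\begin{proof}
Let $\chi\in C_c^\infty(\mathcal I\times B)$, $f_n=\chi T_k(\rho_n)$ and $\mathcal R=\nabla^2\Delta^{-1}$. Then $\partial_tf_n+\dv(f_n\bb u_n)=g_n$, with $g_n$ bounded in $L^2$. Hence $f_n$ converges in $C_wL^r$ for all $r<\infty$, and $\nabla\Delta^{-1}f_n$ converges locally uniformly.

The field $\chi\nabla\Delta^{-1}f_n$ has its gradient in every $L^r$, $r<\infty$, and its time derivative in $L^2L^6$. By Corollary \ref{cor} it can be used as a test function, and we get
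\begin{align*}
\int\chi(p_nf_n-\St_n:\mathcal Rf_n)={}&\int\bb u_n\cdot\bb h_n-\int\chi\bb m_n\cdot\nabla\Delta^{-1}g_n\\
&-\int\big[\bb m_n\partial_t\chi+(\rho_n\bb u_n\otimes\bb u_n+p_nI-\St_n)\nabla\chi\big]\cdot\nabla\Delta^{-1}f_n,
\end{align*}
where $\bb h_n=f_n\mathcal R(\chi\bb m_n)-(\mathcal Rf_n)\chi\bb m_n$. The limit equations give the same identity for the weak limits.

The last integral converges by \eqref{conv}. The second one converges because $\bb m_n\to\bb m$ in $L^2H^{-1}$. For the first one we use \cite[Lemma 3.4]{FNP}: the expression $v\mathcal R_{ij}v'-v'\mathcal R_{ij}v$ is sequentially weakly continuous on $L^r\times L^{r'}$ whenever $1/r+1/r'<1$. So $\bb h_n(t)$ converges weakly to the corresponding expression in the limits, and by ($*$) the convergence is strong in $L^2H^{-1}$.

Finally, after integration by parts, $\int\chi\St_n:\mathcal Rf_n$ differs from $(2\mu+\lambda)\int\chi f_n\dv\bb u_n$ by integrals of products of $\nabla\chi$, $\bb u_n$ and $\mathcal Rf_n$. These converge, since $\mathcal Rf_n$ converges in $C_tH^{-1}$. Comparing the two identities proves the lemma.
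\end{proof}

\subsection{The strong convergence of density}
Since $\overline p\geq\rho^\gamma$ and $\overline{T_k(\rho)}\leq T_k(\rho)$, Lemma \ref{flux} gives, for compact $K\subset Q^w$,
\begin{align*}
\limsup_n\int_K|T_k(\rho_n)-T_k(\rho)|^{\gamma+1}&\leq\lim_n\int_K(\rho_n^\gamma-\rho^\gamma)(T_k(\rho_n)-T_k(\rho))\\
&\leq C\limsup_n\|T_k(\rho_n)-T_k(\rho)\|_{L^2(K)} .
\end{align*}
The constant depends neither on $k$ nor on $K$. The function $T_k$ is bounded and $w_n\to w$ uniformly, so exhausting $Q^w$ yields
\begin{equation}\label{osc}
\sup_k\limsup_n\|T_k(\rho_n)-T_k(\rho)\|_{L^{\gamma+1}((0,t)\times\R^3)}<\infty\qquad\text{for all }t>0.
\end{equation}

On $\R^3$, and with the initial value $T_k(\rho_0)$, we have
\[
\partial_t\overline{T_k(\rho)}+\dv(\overline{T_k(\rho)}\bb u)=\overline{(T_k(\rho)-\rho T_k'(\rho))\dv\bb u}.
\]
By \eqref{ext} and \cite{DL}, this equation can be renormalized by any $b$ with $b'=0$ on some $[M_b,\infty)$. On the set $\{\overline{T_k(\rho)}\leq M_b\}$, the functions $T_k(\rho_n)-\rho_nT_k'(\rho_n)$ are $O(k^{1-\gamma})$ in $L^1$. By \eqref{osc} they are bounded there in $L^{\gamma+1}$ as $n\to\infty$, uniformly in $k$. Hence they are small in $L^2$ for large $k$. They also vanish outside $Q^{w_n}$, and $\dv\bb u_n$ is bounded in $L^2(Q^{w_n})$. So the renormalized right-hand side tends to zero in $L^1$ as $k\to\infty$, and item 4 of Definition \ref{def} follows.

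Now let $L_k(\rho)=\rho\int_1^\rho T_k(\tau)\tau^{-2}d\tau$. By approximation, $L_k$ can be used in the renormalized equations for both $\rho_n$ and $\rho$. Both sides in Lemma \ref{flux} are non-negative, so
\[
\int_{\R^3}\big(\overline{L_k(\rho)}-L_k(\rho)\big)(t)\leq\int_0^t\int_{\Omega^w}\big(T_k(\rho)-\overline{T_k(\rho)}\big)\dv\bb u .
\]
The right-hand side tends to zero as $k\to\infty$, by \eqref{osc} and interpolation with $L^1$. Thus $\overline{\rho\ln\rho}=\rho\ln\rho$. It follows that $\rho_n\to\rho$ in $L^1$, and that $\overline p=\rho^\gamma$.

\subsection{The coupled momentum equation}\label{coupled}
As measures on $[0,\infty)\times\R^3$, we have $\rho_n\bb u_n\otimes\bb u_n\rightharpoonup\rho\bb u\otimes\bb u+\mathbb D_t\,dt$. The matrix measure $\mathbb D$ is non-negative, because $(\rho,\bb m)\mapsto(\bb m\cdot\xi)^2/\rho$ is convex. By \eqref{conv}, it is carried by the graph of $w$, the bottom and the side wall. Put
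\[
U=\{(t,X)\in[0,\infty)\times\Gamma:\ w(t,X)>-1\}.
\]
Define $\bb G=(G_1,G_2)$ by restricting $(\mathbb D_{31},\mathbb D_{32})$ to the graph of $w$ over $U$ and projecting onto $U$. Since $|(\mathbb D_{31},\mathbb D_{32})|\leq\frac12\mathrm{tr}\,\mathbb D$, weak lower semicontinuity gives \eqref{energyG}.

\begin{proof}[Proof of Theorem \ref{second}]
It remains to prove \eqref{withG}. We split each test function into a vertical lift and a part which vanishes on the boundary, as is done for incompressible fluids in \cite{CDEG}. The point is to treat the second part only after passing to the limit. The limit fields are integrable, so $\mathcal M$ has the following continuity property:
\begin{enumerate}
\item[(C)] If $\bb q_\varepsilon,\psi_\varepsilon\to0$ uniformly, their supports in $(t,X)$ lie in a fixed compact set, and $\partial_t\bb q_\varepsilon,\nabla\bb q_\varepsilon,\partial_t\psi_\varepsilon,\nabla^2\psi_\varepsilon$ are uniformly bounded, then $\mathcal M(\bb q_\varepsilon,\psi_\varepsilon)\to0$.
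\end{enumerate}

\emph{Step 1: $\psi=0$.} If $\bb q$ is smooth and compactly supported in $\{t\geq0,\ x\in\Omega^w(t)\}$, then $\mathcal M(\bb q,0)=0$ by \eqref{conv}. Times near zero contribute uniformly little, by \eqref{bounds}. By mollification, the same holds for Lipschitz $\bb q$ with such a support.

For a general admissible pair $(\bb q,0)$, replace each component $q_i$ by $\mathrm{sgn}(q_i)(|q_i|-\varepsilon)_+$. The restriction of this field to the fluid region has compact support there. Letting $\varepsilon\to0$ and using (C), we get $\mathcal M(\bb q,0)=0$.

\emph{Step 2: $\mathrm{supp}\,\psi\subset U$.} Choose $c>0$ such that $1+w\geq3c$ on $\mathrm{supp}\,\psi$, and let $\zeta(z)=H((1+z)/c)$. For large $n$, the fixed pair $(\psi\zeta\bb e_3,\psi)$ is a test pair for the approximate problem, and $B_n'(1+w_n)\psi=0$.

The divergence of $\psi\zeta\bb e_3$ is $\psi\zeta'$, which is supported away from the boundary. So the pressure term converges by \eqref{conv}. The convective term converges up to $\int\nabla\psi\cdot d\bb G$, and the remaining terms converge by section 3.2. This proves \eqref{withG} for the pair $(\psi\zeta\bb e_3,\psi)$. Any other admissible $(\bb q,\psi)$ differs from it by a pair covered by Step 1.

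\emph{Step 3: general $\psi$.} If $L$ is the Lipschitz constant of $\bb q$, then $|\psi|\leq Lh$, where $h=1+w$. At a contact point $(t,X)$, the scaled embedding $H^2\subset L^\infty$ gives
\[
h(t,X+Y)+h(t,X-Y)\leq C|Y|\,\|\nabla^2w(t)\|_{L^2(B(X,2|Y|))}=o(|Y|).
\]
Hence $\psi$ and $\nabla\psi$ vanish on the contact set. Put
\[
\psi_\varepsilon=\psi\,\Big[1-H\Big(\frac{\psi^2+|\nabla\psi|^4}{\varepsilon^2}\Big)\Big],\qquad
\bb q_\varepsilon=\mathrm{sgn}(\psi_\varepsilon)\min\{|\psi_\varepsilon|,L(1+z)_+\}\,\bb e_3 .
\]
On the support of $\psi_\varepsilon$ we have $|\psi|\leq\varepsilon$ and $|\nabla\psi|\leq\sqrt\varepsilon$. Differentiating, we find
\[
|\psi_\varepsilon|\leq\min\{\varepsilon,Lh\},\qquad|\nabla\psi_\varepsilon|\leq C\sqrt\varepsilon,\qquad|\partial_t\psi_\varepsilon|+|\nabla^2\psi_\varepsilon|\leq C .
\]
So $(\bb q_\varepsilon,\psi_\varepsilon)$ is admissible and satisfies the hypotheses of (C), and $\int\nabla\psi_\varepsilon\cdot d\bb G\to0$. The pair $(\bb q-\bb q_\varepsilon,\psi-\psi_\varepsilon)$ is covered by Step 2. Letting $\varepsilon\to0$ finishes the proof.
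\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\gamma>3/2$]
By \eqref{ext}, $\bb u_n$ is bounded in $L^2L^r(\R^3)$ for all $r<6$. Hence $\rho_n|\bb u_n|^2$ is bounded in $L^1L^r(\R^3)$ for some $r>1$. It is also bounded in $L^\infty L^1$, so it is equi-integrable. Thus $\mathbb D=0$ and $\bb G=0$.
\end{proof}

\section{The critical exponent $\gamma=3/2$}
We now prove that $\bb G=0$ when $\gamma=3/2$. Where the plate is almost flat at all small scales, the pressure cannot concentrate. The remaining part of the plate consists of a bounded number of small spots, and by the heat equation these spots evolve slowly. Energy may concentrate there, but a plate with finite bending energy cannot carry a point torque.

Fix an interval $\mathcal I\Subset(0,\infty)$ and a disc $O$ with $\overline{\mathcal I\times O}\subset U$. Fix $\chi\in C_c^\infty(\mathcal I\times O;[0,1])$, and take $\zeta$ as in Step 2 above for the set $\overline{\mathcal I\times O}$. It suffices to prove $\int\chi\,dG_1=0$, since $G_2$ is treated in the same way. All space-time integrals below are over $(t,X)\in\mathcal I\times O$.

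We use a small parameter $\eta>0$ and an integer $k_0$ which is large depending on $\eta$. Constants $C$ are independent of $\eta$, $k_0$ and $n$, while $C_\eta$ may depend on $\eta$. We write $o(1)$ for quantities such that $\lim_{k_0\to\infty}\limsup_{n\to\infty}|o(1)|=0$ for fixed $\eta$. The index $n$ is omitted on auxiliary functions. Put
\[
s_k=2^{-k},\qquad d=w_n-z,\qquad\mathcal L=\{0<d<s_{k_0}/4\}.
\]
By \eqref{conv}, for small $0<h'<h$,
\begin{equation}\label{layer}
\limsup_n\int_{\{h'\leq d\leq h\}}e_n\leq\int_{\{0<w-z<2h\}}(\rho|\bb u|^2+\rho^\gamma),
\end{equation}
and the right-hand side tends to zero with $h$. Choose $k_1=k_1(n,k_0)>k_0$ so large that
\begin{equation}\label{k1}
\int_{\{d\leq k_1^2s_{k_1}\}}e_n\leq s_{k_0}.
\end{equation}
The indices $j,k$ will range over $[k_0,k_1]$.

\subsection{The flat and the rough parts of the plate}
Take $\chi_1\in C_c^\infty(\Gamma)$ with $\chi_1=1$ on $O$. With $\Delta_\Gamma$ the Dirichlet Laplacian, write
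\[
\chi_1w_n=f+b,\qquad f=\chi_1\Delta_\Gamma^{-1}\theta_n .
\]
The heat equation gives $\partial_tb=-\chi_1\theta_n$ and $\partial_tf=\chi_1(\partial_tw_n+\theta_n)$; compare \cite[Appendix A]{TW}. Let $N(t)=1+\|\nabla\theta_n\|_{L^2}+\|\nabla\bb u_n\|_{L^2(\Omega^{w_n})}$, which is bounded in $L^2(\mathcal I)$. By interior elliptic regularity, \eqref{bounds} and \eqref{ext},
\begin{equation}\label{fb}
\|f\|_{H^2}+\|b\|_{H^2}+\|\partial_tf\|_{L^2}\leq C,\qquad\|f\|_{H^3}+\|\partial_tb\|_{H^1}+\|\partial_tf\|_{L^{90/23}}\leq CN .
\end{equation}
Let $[v]_\ell$ denote mollification in $X$ by a radial kernel supported in the disc of radius $\ell$. It preserves affine functions, so by scaling
\begin{equation}\label{moll}
\frac{\|v-[v]_\ell\|_\infty}{\ell}+\frac{\|\nabla[v]_\ell-\nabla[v]_{\ell'}\|_\infty}{|\ln(\ell/\ell')|}+\ell\|\nabla^2[v]_\ell\|_\infty\leq C\|\nabla^2v\|_{L^2(\R^2)} .
\end{equation}

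We measure the roughness of $b$ by the numbers of Dorronsoro \cite{Dor}. For $Y\in s_k\mathbb Z^2$, let
\[
\beta_{k,Y}(t)=s_k^{-2}\inf_{P\text{ affine}}\|b(t)-P\|_{L^2(B(Y,2s_k))},\qquad c_{k,Y}=H(\beta_{k,Y}/\eta^2).
\]
With $L=\eta^{-10}$, define
\[
V(t,X,s)=\sum_{k,Y}c_{k,Y}(t)\Big(2-\frac1L\ln\frac{|X-Y|+s+s_k}{s_k}\Big)_+,\qquad s\geq0,
\]
and
\[
\omega_k(t,X)=1-H(V(t,X,s_k)),\qquad g(t,X)=H(2V(t,X,0)).
\]
The function $\omega_k$ selects the points where $b$ is flat at the scale $s_k$, and $g$ covers the rough spots.

\begin{lem}\label{cutoffs}
The following hold:
\begin{enumerate}
\item[(i)] If $\omega_k(t,X)\neq0$ and $|j-k|\leq m$, then at $(t,X)$
\[
s_k^{-1}|b-[b]_{s_j}|+|\nabla[b]_{s_j}-\nabla[b]_{s_k}|+s_k|\nabla^2[b]_{s_j}|\leq C(m)\eta .
\]
\item[(ii)] If $g(t,X)<1$, then $\omega_k(t,X)=1$ for all $k$.
\item[(iii)] $s_k|\nabla\omega_k|+|\omega_{k+1}-\omega_k|\leq C\eta$ and $s_k|\partial_t\omega_k|\leq C_\eta N$.
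\item[(iv)] $|\{g(t)\neq0\}|\leq C_\eta s_{k_0}^2$, $\ \|\nabla g(t)\|_{L^2}\leq C\eta$ and $\|\partial_tg(t)\|_{L^{3/2}}\leq C_\eta Ns_{k_0}^{1/3}$.
\item[(v)] $\int_0^\infty\big(\mathrm{osc}_{\partial B(X,r)}\,g(t)\big)\frac{dr}r\leq C\eta$ for all $X$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $b^*$ be the Hardy--Littlewood maximal function of $|\nabla^2b(t)|$. By the Sobolev--Poincar\'e inequality, $\beta_{k,Y}\leq Cs_kb^*$ on the square of side $s_k$ centred at $Y$. Hence, at each time, the number of non-zero $c_{k,Y}$ is at most
\[
\sum\nolimits_k4^k\,|\{b^*\geq c\eta^22^k\}|\leq C\eta^{-4}\|b^*\|_{L^2}^2\leq C\eta^{-4}=:J .
\]
Note that $J/\sqrt L\leq C\eta$. By Poincar\'e's inequality and \eqref{fb}, $|\partial_tc_{k,Y}|\leq C_\eta N/s_k$. For a.e. $t$, at most $J$ of these derivatives are non-zero.

The function $V$ is non-increasing in $s$, which gives (ii). If $\omega_k(t,X)\neq0$, then $V(t,X,s_i)<1$ for $i=\max\{k_0,k-m\}$. So $\beta_{i,Y}<\eta^2$ for the point $Y\in s_i\mathbb Z^2$ nearest to $X$. Rescaling the inequality $\|v\|_\infty^2\leq C\|v\|_{L^2}\|v\|_{H^2}$, we find an affine $P$ with $|b-P|\leq C\eta s_i$ on $B(Y,2s_i)$. This gives (i).

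The bracket in $V$ with the index $(j,Y)$ is supported where $|X-Y|+s+s_j\leq e^{2L}s_j$. Its derivatives in $X$ and in $s$ are at most $L^{-1}(|X-Y|+s+s_j)^{-1}$. This gives (iii), since only the scales $s_j\geq e^{-2L}s_k$ contribute to $\omega_k$. At $s=0$, the gradient of the bracket has $L^2$ norm at most $CL^{-1/2}$, and the bracket itself has $L^{3/2}$ norm at most $C_\eta s_j^{4/3}$. This gives (iv).

Finally, the oscillation of the bracket on $\partial B(X,r)$ is at most $L^{-1}\ln\frac{r+|X-Y|}{|r-|X-Y||}$. The integral of this function against $dr/r$ is at most $C/L$, and (v) follows.
\end{proof}

\subsection{Cancellation on the rough part}
The next lemma is a concentration-cancellation argument in the spirit of DiPerna and Majda \cite{DM}. The cancellation in the kernel is the one used in Maz'ya's proof \cite{Maz} of the planar Bourgain--Brezis inequality.

\begin{lem}\label{rough}
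$\big|\int\chi\zeta g\,\rho_nu_{n,3}u_{n,1}\big|\leq C\eta+o(1)$.
\end{lem}
\begin{proof}
Let $\varphi=2\partial_1\Delta^{-1}g$ on $\R^2$. Then
\[
\nabla\varphi-g\bb e_1=\big((\partial_1^2-\partial_2^2)\Delta^{-1}g,\ 2\partial_1\partial_2\Delta^{-1}g\big).
\]
Both operators on the right are principal value integrals. Their kernels are homogeneous of degree $-2$ and have mean zero on circles. So Lemma \ref{cutoffs}(v) gives $|\nabla\varphi-g\bb e_1|\leq C\eta$. By Lemma \ref{cutoffs}(iv) and the Hardy--Littlewood--Sobolev inequality, the function $\psi=\chi\varphi$ satisfies
\[
\|\varphi\|_{L^\infty}+\|\partial_t\psi\|_{L^2L^6}=o(1),\qquad\|\psi\|_{L^\infty H^2}+\|\nabla\psi-\chi g\bb e_1\|_{L^\infty}\leq C\eta+o(1).
\]

After mollification, we may test the $n$-th problem with $(\psi\zeta\bb e_3,\psi)$. The barrier term vanishes. The terms with $\partial_t\psi$ are $o(1)$, because $\bb m_n$ is bounded in $L^\infty L^{6/5}$ and $\partial_tw_n$ in $L^\infty L^2$. The terms with $\psi\zeta'$ are $o(1)$ by \eqref{bounds}. The viscous, elastic and thermal terms are at most $C\|\psi\|_{L^\infty H^2}$. The only remaining term is $\int\zeta\rho_nu_{n,3}(u_{n,1},u_{n,2})\cdot\nabla\psi$. It differs from the integral in the statement by at most $C\eta+o(1)$.
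\end{proof}

\subsection{The pressure on the flat part}
As in \cite{Kuk,BS,TW}, we test with a field which behaves like the distance to the boundary. Here the field points in the normal direction, so that the convective term has a sign.

\begin{lem}\label{flat}
$\int_{\mathcal L}\chi(1-g)\,p_n\leq C\eta+o(1)$.
\end{lem}
\begin{proof}
\emph{Step 1: the test function.} Let $\ell_k=s_k^{9/10}$ and
\[
W_k=[f]_{\ell_k}+[b]_{s_k},\quad A_k=\sqrt{1+|\nabla W_k|^2},\quad\bb n_k=\frac{(\nabla W_k,-1)}{A_k},\quad d_k=\frac{W_k-z}{A_k}.
\]
By \eqref{moll}, $|A_{k+1}-A_k|\leq C$, $1\leq A_k\leq Ck$ and $s_k|\nabla^2[f]_{\ell_k}|\leq\eta$. To discard the times at which $[f]_{\ell_k}$ is far from $f$, put
\[
\vartheta_k(t)=1-H\Big(\frac{\|[f]_{\eta s_k}-[f]_{\ell_k}\|_\infty}{\eta s_k}\Big).
\]
Where $\vartheta_k\neq0$, we have $|f-[f]_{\ell_k}|\leq C\eta s_k$ by \eqref{moll}. Since $H^3\subset C^{1,8/9}$, for $\ell\leq\ell_k$ we have
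\begin{equation}\label{fgood}
\|f-[f]_\ell\|_\infty\leq CNs_k^{17/10},\qquad\|\nabla f-\nabla[f]_\ell\|_\infty\leq CNs_k^{4/5}.
\end{equation}
By Chebyshev's inequality, $|\{\vartheta_k\neq1\}|\leq C_\eta s_k^{7/5}$. Also $|\vartheta_k'|\leq C_\eta s_k^{-2}$, because $\|\partial_tf\|_{L^2}\leq C$. Therefore
\begin{equation}\label{tv}
\int_{\mathcal I}s_k|\vartheta_k'|\leq C_\eta s_k^{2/5}.
\end{equation}
Call $t$ \emph{good} if $N(t)\leq s_{k_0}^{-1/2}$. The other times form a set of measure at most $Cs_{k_0}$. At good times, \eqref{fgood} gives $\vartheta_k=1$ and $|\nabla f-\nabla[f]_{\ell_k}|\leq\eta$ for all $k$.

Let $\sigma(\tau)=\tau(H(\tau)-H(\tau/2))$. It is supported in $[\frac12,2]$, and $\sum_{i\in\mathbb Z}s_i\sigma(\tau/s_i)=\tau$ for $\tau>0$. Hence
\begin{equation}\label{unity}
\sum\nolimits_{i\in\mathbb Z}\sigma'(\tau/s_i)=1 .
\end{equation}
Define
\[
\Phi=\sum_{k=k_0}^{k_1}\Phi_k,\qquad\Phi_k=\chi\,\vartheta_k\,\omega_k\,s_k\,\sigma(d_k/s_k)\,\bb n_k .
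\]
Call $k$ \emph{active} at a point if $\vartheta_k\omega_k\neq0$ and $d_k/s_k\in[\frac12,2]$ there. In that case $|w_n-W_k|\leq C\eta s_k$ by Lemma \ref{cutoffs}(i), and so
\begin{equation}\label{active}
s_k/4\leq A_ks_k/4\leq d\leq3A_ks_k\leq k^2s_k .
\end{equation}
Thus $\Phi$ is compactly supported in $Q^{w_n}$. If $j$ and $k$ are both active, then \eqref{active} gives $2^{|j-k|}\leq12(1+C|j-k|)$. Hence $|j-k|\leq m$, where $m\geq1$ is independent of $\eta$, $k_0$ and $n$.

\emph{Step 2: the gradient.} For an active $j$,
\[
|\nabla d_j-\bb n_j|+s_j|\nabla\bb n_j|\leq Cs_j|\nabla^2W_j|\leq C\eta .
\]
Together with Lemma \ref{cutoffs}(iii), this gives, almost everywhere,
\[
\nabla\Phi=\chi\sum\nolimits_j\vartheta_j\omega_j\sigma'(d_j/s_j)\,\bb n_j\otimes\bb n_j+O(\eta),\qquad|\nabla\Phi|\leq C.
\]
Let $\mathcal E$ be the set where $t$ is not good, or $d\leq k_1^2s_{k_1}$, or $s_{k_0}/4\leq d\leq k_0^2s_{k_0}$. By \eqref{bounds}, \eqref{k1} and \eqref{layer}, $\int_{\mathcal E}e_n=o(1)$.

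Consider a point outside $\mathcal E$ with an active index $k$. Then $k_0<k<k_1$ by \eqref{active}. For $|j-k|\leq m$, Lemma \ref{cutoffs} gives
\[
|\omega_j-\omega_k|+|\bb n_j-\bb n_k|+|d_j-d_k|/s_k\leq C\eta .
\]
So \eqref{unity} yields
\begin{equation}\label{grad}
\nabla\Phi=\chi\,\omega_k\,\bb n_k\otimes\bb n_k+O(\eta).
\end{equation}

Next, consider a point of $\mathcal L\setminus\mathcal E$ at which $g<1$. There $\omega_k=\vartheta_k=1$ for all $k$, so $A_{k+1}/A_k=1+O(\eta)$. The numbers $\tau_k=d/(A_ks_k)$ satisfy $\tau_{k_0}<1/4$, $\tau_{k_1}>3$ and $\tau_{k+1}/\tau_k\leq2.1$. One of them therefore lies in $[0.7,1.5]$. Since $d_k/s_k=\tau_k+O(\eta)$, this index is active, and \eqref{grad} holds with $\omega_k=1$.

As $\rho_n(\bb u_n\cdot\bb n_k)^2\geq0$, we conclude that
\begin{equation}\label{lower}
\int(\rho_n\bb u_n\otimes\bb u_n+p_nI):\nabla\Phi\geq\int_{\mathcal L}\chi(1-g)p_n-C\eta-o(1).
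\end{equation}

\emph{Step 3: the other terms.} The field $\Phi$ is supported in $\{d\leq k_0^2s_{k_0}\}$, so $\int\St_n:\nabla\Phi=o(1)$. By \eqref{fb} and Young's inequality for convolutions,
\[
\|\partial_tW_k\|_{L^6(\R^2)}+s_k\|\nabla\partial_tW_k\|_{L^6(\R^2)}\leq CN\ell_k^{-8/45}=CNs_k^{-4/25}.
\]
This is the reason for mollifying $f$ at the larger scale $\ell_k$. By \eqref{active} and Lemma \ref{cutoffs}(iii),
\[
\|\partial_t\Phi_k\|_{L^6(\R^3)}\leq C_\eta(k^2s_k)^{1/6}\big(s_k|\vartheta_k'|+Ns_k^{-4/25}\big).
\]
Since $4/25<1/6$, summing over $k$ and using \eqref{tv} gives $\|\partial_t\Phi\|_{L^1L^6}=o(1)$. Hence $\int\bb m_n\cdot\partial_t\Phi=o(1)$.

After mollification, we may test the $n$-th problem with $(\Phi,0)$. This shows that the left-hand side of \eqref{lower} is $o(1)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\gamma=3/2$]
By the definition of $\bb G$ and \eqref{conv},
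\[
\int\chi\,dG_1=\int_{\mathcal L}\chi\,\rho_nu_{n,3}u_{n,1}+o(1).
\]
In the fluid region we have $1_{\mathcal L}=\zeta g+1_{\mathcal L}(1-g)-1_{\mathcal L^c}\zeta g$. We estimate the three resulting integrals.

The first is at most $C\eta+o(1)$ by Lemma \ref{rough}.

For the second, note that the horizontal velocity $u_{n,1}$ vanishes on the whole boundary, so $\|u_{n,1}\|_{L^6(\Omega^{w_n})}\leq CN$. By H\"older's inequality and Lemma \ref{flat}, the second integral is at most
\begin{equation}\label{holder}
C\int_{\mathcal I}N\,\|1_{\mathcal L}\chi(1-g)\sqrt{\rho_n}\|_{L^3}\|\sqrt{\rho_n}\bb u_n\|_{L^2}\,dt\leq C\Big(\int_{\mathcal L}\chi(1-g)\rho_n^{3/2}\Big)^{1/3}\leq C\eta^{1/3}+o(1).
\end{equation}

For the third, fix a small $h>0$. The part of the integral over $\{d\geq h\}$ is $o(1)$, by Corollary \ref{cor} and Lemma \ref{cutoffs}(iv). The rest is bounded by \eqref{layer}. As $h$ is arbitrary, the third integral is $o(1)$.

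Thus $|\int\chi\,dG_1|\leq C\eta^{1/3}$ for all small $\eta$. Hence $\bb G=0$, and Theorem \ref{main} follows from \eqref{withG} and \eqref{energyG}.
\end{proof}

\subsection{Conclusions and discussions}
The interaction problem has global weak solutions in the whole range of \cite{FNP} and at its endpoint. The heat conduction of the plate is used only in section 6, so for $\gamma>3/2$ our argument applies equally to a purely elastic plate.

The natural remaining statement is existence, with no defect, for every $\gamma>1$. We have not proved it. For $5/4<\gamma<3/2$, Theorem \ref{second} reduces it to showing that $\dv\bb G=0$. The argument of section 6 does not reach this range, because in \eqref{holder} a small pressure controls the convective term only when $\gamma\geq3/2$. For $\gamma$ close to $1$ the question is, to our knowledge, open even without the plate.

\section*{Appendix: Proof of Lemma \ref{convex}}
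We recall the following facts from \cite[Chapter 2]{Fig}. For $0\leq g\in L^1(B_3)$, there is a unique convex $\phi\in C(\overline{B_3})$ which vanishes on $\partial B_3$ and has Monge--Amp\`ere measure $g$. It depends continuously on $g$, and it satisfies
\begin{equation*}
|\phi|^4\leq C\,\mathrm{dist}(\cdot,\partial B_3)\|g\|_{L^1}.\tag{A}
\end{equation*}
Moreover, the subdifferential of a convex function is differentiable a.e., and $\det D^2\phi=g$ a.e.

For a convex $\phi$ on $B_3$, put $g_\phi(t,y)=f(t,y+\nabla\phi(t,y))$. By monotonicity of $\nabla\phi$, the map $y\mapsto y+\nabla\phi(t,y)$ has a $1$-Lipschitz inverse. Hence $\|g_\phi\|_{L^1}\leq\|f\|_{L^1}=\varepsilon^4$.

The convex functions with $|\phi|^4\leq C\varepsilon^4\,\mathrm{dist}(\cdot,\partial B_3)$ form a compact convex subset of $C(\overline{B_3})$. By (A), the map which sends $\phi$ to the solution with datum $g_\phi$ preserves this set. The map is continuous, since uniform convergence of convex functions implies a.e. convergence of their gradients, and $f$ is bounded and continuous. Schauder's theorem gives a fixed point, so
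\[
\det D^2\phi(t,y)=f(t,y+\nabla\phi(t,y))\quad\text{a.e. in }B_3,\qquad|\phi|\leq C\varepsilon .
\]
On $B_2$, this function is Lipschitz with a constant $C\varepsilon<1$. We extend it from $B_2$ to a convex function on $\R^4$ with the same Lipschitz constant, and define
\[
\Theta(t,x)=\min_{y\in\R^3}\Big(\phi(t,y)+\frac12|x-y|^2\Big).
\]
The function $\Theta$ is convex in $(t,x)$ and $C\varepsilon$-Lipschitz, and $\Theta-|x|^2/2$ is concave in $x$. So $0\leq\nabla^2\Theta\leq I$. The minimum is attained at $y=x-\nabla\Theta(t,x)$. Writing $\mathcal Y(t,x)=(t,y)$, we have $\mathcal Y(B_1)\subset B_2$ and $\partial\Theta(t,x)\subset\partial\phi(\mathcal Y(t,x))$.

Let $S\subset B_1$ be the set where $\Theta$ is twice differentiable and $\Delta\Theta<1/2$. For fixed $t$, the map $x\mapsto y$ is $1$-Lipschitz, and on $S$ its Jacobian is $\det(I-\nabla^2\Theta)\geq1/8$. By the area formula and Fubini's theorem, the preimage in $S$ of a null set under $\mathcal Y$ is null.

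So for a.e. $(t,x)\in S$, the function $\phi$ is twice differentiable at $\mathcal Y(t,x)$ and satisfies the equation there. At such a point $y+\nabla\phi(t,y)=x$, and differentiating the inclusion above gives $D^2\Theta=D^2\phi(\mathcal Y)\,D\mathcal Y$. Therefore
\[
\det D^2\Theta(t,x)=f(t,x)\det(I-\nabla^2\Theta)\geq f(t,x)/8 ,
\]
which finishes the proof.\qed

\begin{thebibliography}{99}
\bibitem{BS} D. Breit, S. Schwarzacher, Compressible fluids interacting with a linear-elastic shell, \emph{Arch. Ration. Mech. Anal.} 228 (2018), 495--562.
\bibitem{CGH} J.-J. Casanova, C. Grandmont, M. Hillairet, On an existence theory for a fluid-beam problem encompassing possible contacts, arXiv:1912.06396.
\bibitem{CDEG} A. Chambolle, B. Desjardins, M. J. Esteban, C. Grandmont, Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate, \emph{J. Math. Fluid Mech.} 7 (2005).
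\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989).
\bibitem{DM} R. J. DiPerna, A. Majda, Reduced Hausdorff dimension and concentration-cancellation for two-dimensional incompressible flow, \emph{J. Amer. Math. Soc.} 1 (1988).
\bibitem{Dor} J. R. Dorronsoro, A characterization of potential spaces, \emph{Proc. Amer. Math. Soc.} 95 (1985).
\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, \emph{J. Math. Fluid Mech.} 3 (2001), 358--392.
\bibitem{Fig} A. Figalli, \emph{The Monge--Amp\`ere Equation and Its Applications}, EMS, 2017.
\bibitem{HPZ} G. Hong, H. Peng, C. Zhu, Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier--Stokes system on tori for $\gamma>4/3$, arXiv:2611.25843.
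\bibitem{KMT} M. Kampschulte, B. Muha, S. Trifunovi\'c, Global weak solutions to a 3D/3D fluid-structure interaction problem including possible contacts, arXiv:2304.11809.
\bibitem{Kuk} P. Kuku\v cka, On the existence of finite energy weak solutions to the Navier--Stokes equations in irregular domains, \emph{Math. Methods Appl. Sci.} 32 (2009).
\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.
\bibitem{LZ} Y. Liu, P. Zhang, Compactness from fractional momentum bounds and weak solutions of the compressible Navier--Stokes equations, arXiv:2611.27830.
\bibitem{Maz} V. Maz'ya, Bourgain--Brezis type inequality with explicit constants, \emph{Contemp. Math.} 445 (2007).
\bibitem{Serre} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018).
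\bibitem{T} S. Trifunovi\'c, Contact in fluid-plate interaction: formation and detachment, arXiv:2505.10508.
\bibitem{TW} S. Trifunovi\'c, Y.-G. Wang, On the interaction problem between a compressible viscous fluid and a nonlinear thermoelastic plate, arXiv:2010.01639.
\end{thebibliography}

\end{document}
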